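\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\intii}{\int_{-\infty}^{\infty}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Avg}{Avg}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{A short proof of the density theorem for level 1 Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26 (primary), 11F72, 11M50 (secondary)}
\keywords{Low-lying zeros, Maass forms, Kuznetsov formula, Bessel transform.}

\begin{abstract}
The Katz-Sarnak conjecture predicts orthogonal symmetry for the low-lying zeros
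of the $L$-functions of level 1 Maass forms. For spectral weights vanishing to
order $2M$ at the origin, a theorem of Alpoge and Miller confirms this for the
one-level density when the Fourier transform of the test function is supported
in $\left(-2+\frac{2}{2M+1},2-\frac{2}{2M+1}\right)$. We give a short proof.
We move the Bessel integral in the Kuznetsov formula onto two diagonal rays,
where it suffices to take absolute values. We bound the Eisenstein term, for
which Liu and Qi found the original argument incomplete, by the prime number
theorem. The proof is unconditional, allows more general weights, and replaces
$2M+1$ by $2M+3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many arithmetic questions about a family of $L$-functions turn on the few zeros
closest to the central point. The basic statistic for these zeros is the
following.

\begin{defn}
Let $\phi$ be an even Schwartz function with $\widehat\phi$ compactly supported,
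so that $\phi$ is entire. If $L(s,f)$ has non-trivial zeros $1/2+i\gamma$, with
$\gamma$ not assumed real, its \textbf{one-level density} at scale $R$ is
\begin{equation}
D_1(f;\phi,R)\ :=\ \sum_{\gamma}\phi\left(\frac{\log R}{2\pi}\gamma\right).
\end{equation}
\end{defn}

Katz and Sarnak \cite{KaSa} conjectured that the average of $D_1$ over a family,
with $R$ the size of the conductors, tends to the corresponding eigenvalue
statistic of a classical compact group. For the full orthogonal group the limit
is
\begin{equation}
\intii \phi(x)W_{1,\mathrm{O}}(x)\,dx\ =\ \widehat\phi(0)+\frac{\phi(0)}{2}.
\end{equation}
To tell this group from $\mathrm{SO(even)}$ and $\mathrm{SO(odd)}$, one must let
the support of $\widehat\phi$ leave $[-1,1]$. Iwaniec, Luo and Sarnak \cite{ILS}
did so for holomorphic cusp forms. Maass forms of growing level are treated in
\cite{AAILMZ,C1,C2}, and those of level 1 and growing eigenvalue by Alpoge and
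Miller \cite{AM}. Our purpose is to give a short and complete proof of the main
theorem of \cite{AM}.

\subsection{Background and notation}

We write $e(x):=\exp(2\pi ix)$ and $\widehat\phi(\xi):=\intii\phi(x)e(-x\xi)\,dx$.
The von Mangoldt, M\"obius and divisor functions are $\Lambda$, $\mu$ and $d$.
Unless a subscript says otherwise, implied constants depend only on $\phi$ and
on the weight introduced below.

Let $\mathcal M_1$ be an orthogonal basis of Hecke-Maass cusp forms for
$\mathrm{SL}_2(\Z)$; see \cite{Iw,IK} for the facts that follow. Each
$u\in\mathcal M_1$ has a parity $\epsilon\in\{0,1\}$ and a Laplace eigenvalue
$1/4+t_u^2$ with $t_u>1$. As in \cite{AAILMZ,AM}, we scale $u$ so that
\begin{equation}
u(x+iy)\ =\ \sqrt{y\cosh(\pi t_u)}\,\sum_{n\ne0}\lambda_n(u)K_{it_u}(2\pi|n|y)e(nx),
\qquad \lambda_1(u)=1,
\end{equation}
and we write $\|u\|$ for its $L^2$ norm. Its $L$-function
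\begin{equation}
L(s,u)\ =\ \sum_{n\ge1}\lambda_n(u)n^{-s}
\ =\ \prod_p(1-\alpha_pp^{-s})^{-1}(1-\beta_pp^{-s})^{-1}
\end{equation}
has gamma factor $\pi^{-s}\prod_\pm\Gamma((s+\epsilon\pm it_u)/2)$. Since
$\alpha_p\beta_p=1$, for $k\ge1$ we have
\begin{equation}\label{eq:hecke}
b_{p^k}(u)\ :=\ \alpha_p^k+\beta_p^k\ =\ \lambda_{p^k}(u)-\lambda_{p^{k-2}}(u),
\end{equation}
where the last term is omitted if $k=1$.

\subsection{Main result}

Let $h\not\equiv0$ be the square of a real-valued even function of Paley-Wiener
class. Suppose that $\widehat h$ is smooth and supported in $(-1/4,1/4)$, and
that $h$ vanishes to order at least $2M\ge8$ at $0$. Alpoge and Miller give the
form $u$ the weight $w(t_u/T)/\|u\|^2$, where
\begin{equation}\label{eq:AMweight}
w(z)\ =\ \frac{z\,h(iz)}{\sinh(\pi z)}.
\end{equation}
Their theorem says that the weighted average of $D_1(u;\phi,T^2)$ has the
orthogonal limit as $T\to\infty$ through odd integers, provided $\widehat\phi$
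is supported in $(-\eta,\eta)$ with $\eta<2-\frac2{2M+1}$. We need only the
following properties of $w$.

\begin{defn}
Let $\Omega:=\{z\in\C:|\Im z|\le|\Re z|+1/2\}$ and $M\ge1$. A function
$w\not\equiv0$ is a \textbf{weight of order $M$} if it is even, holomorphic near
$\Omega$, non-negative on $\R$, and for some $\kappa>0$ satisfies
\begin{equation}\label{eq:weight}
w(z)\ \ll\ |z|^{2M}e^{-\kappa|z|}\qquad(z\in\Omega).
\end{equation}
\end{defn}

The function \eqref{eq:AMweight} is such a weight. It is even, and the only zero
of $\sinh(\pi z)$ in $\Omega$ is the simple zero at $0$. This gives holomorphy,
and \eqref{eq:weight} on the compact part $|\Re z|\le1$ of $\Omega$. On the rest
of $\Omega$, \eqref{eq:weight} follows from $h(iz)\ll e^{\pi|\Re z|/2}$,
$|\sinh(\pi z)|\gg e^{\pi|\Re z|}$ and $|z|\le3|\Re z|$. Finally, an even entire
function that is real on $\R$ is real on $i\R$, so its square $h$ is
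non-negative there.

Given a weight $w$ and a large real number $T$, put $h_T(r):=w(r/T)$ and
\begin{equation}
W\ :=\ \sum_{u\in\mathcal M_1}\frac{h_T(t_u)}{\|u\|^2},\qquad
\Avg(F)\ :=\ \frac1W\sum_{u\in\mathcal M_1}\frac{h_T(t_u)}{\|u\|^2}F(u).
\end{equation}

\begin{thm}\label{thm:main}
Let $w$ be a weight of order $M\ge2$, and let $\phi$ be an even Schwartz
function with $\widehat\phi$ supported in $[-\eta,\eta]$, where
$\eta=2-\frac{2}{2M+3}$. Then, as $T\to\infty$ through the real numbers,
\begin{equation}
\Avg\left(D_1(u;\phi,T^2)\right)
\ =\ \widehat\phi(0)+\frac{\phi(0)}2+O\left(\frac1{\log T}\right).
\end{equation}
In particular, the main theorem of \cite{AM} holds.
\end{thm}

The main task in any proof is to bound a Bessel integral. In \cite{AM} this is
done in two ranges. One requires a residue expansion, two applications of
Poisson summation and stationary phase. The other requires Dunster's uniform
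asymptotic expansion and repeated integration by parts.

The simplest earlier argument we know is that of Liu and Qi
\cite[Appendix A]{LQ}. They prove a variant of the theorem for different
weights, concentrated in a window of length $T^{\theta}$ about $T$ with
$0<\theta<1$, to which Li's analysis of oscillatory Bessel integrals \cite{Li}
applies. They also point out that the bound for the Eisenstein term in \cite{AM}
is asserted without proof and appears too strong, and they assume the Riemann
Hypothesis to handle that term. (A proof of the Riemann Hypothesis is reported
in \cite{C2} to have been announced. We have not examined it, and nothing here
depends on it.)

The proof below covers the original weights. It bounds the Bessel integral for
all arguments on a single contour, with no oscillatory integral to estimate. It
needs nothing about $\zeta$ beyond the prime number theorem, and no bound
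towards the Ramanujan conjecture.

\subsection{Outline of proof}

As in \cite{ILS,AM}, we combine the explicit formula, a trace formula and Weil's
bound. This leads to an integral of $J_\nu(X)/\cos(\pi\nu/2)$ over the imaginary
$\nu$-axis. It is standard to move $\nu$ to the right, either to another
vertical line (see \cite{KL}) or all the way, leaving residues on the real axis
(as in \cite{AM}). In both cases the result still oscillates when $X$ is large.

We stop halfway, on the rays $\nu=3/4+|\tau|+i\tau$. The motivation is that for
$|\nu|$ small compared with $X$ the quotient behaves like
$X^{-1/2}\exp(\pm i(X+\nu^2/2X))$, which on the diagonals is a decaying
Gaussian. Thus only $|\nu|\ll\sqrt X$ matters, and there the weight is
$O((\sqrt X/T)^{2M})$. We have not seen this contour used for the problem
before. The one inequality needed for $J_\nu$ comes from choosing a path in
Schl\"afli's integral according to $\nu/X$, a crude form of Debye's method
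\cite[Chapter VIII]{Wa}.

In the Eisenstein term we replace $1/\zeta(1+2ir)$ by a very long partial sum of
its Dirichlet series and integrate term by term. The same kind of truncation is
used for spectral large sieve inequalities by Qi \cite[\S13]{Q} and by Qi and
Qiao \cite[\S10]{QQ}.

\section{Reducing the averaged one-level density}

We first pass from zeros to primes.

\begin{lem}[Explicit formula]\label{lem:explicit}
Uniformly for $u\in\mathcal M_1$,
\begin{equation}\label{eq:explicit}
D_1(u;\phi,T^2)\ =\ \widehat\phi(0)\frac{\log t_u}{\log T}
-\frac1{\log T}\sum_{n}\frac{\Lambda(n)b_n(u)}{\sqrt n}\,
\widehat\phi\left(\frac{\log n}{2\log T}\right)+O\left(\frac1{\log T}\right).
\end{equation}
\end{lem}

\begin{proof}
By \cite[Proposition 2.1]{RS}, $D_1(u;\phi,T^2)$ equals the middle term on the
right of \eqref{eq:explicit} plus
\[
\frac1{2\log T}\intii\phi(x)\left(-2\log\pi+\sum_\pm\Re\frac{\Gamma'}{\Gamma}
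\left(\frac14+\frac{\epsilon\pm it_u}2+\frac{\pi ix}{2\log T}\right)\right)dx.
\]
By Stirling's formula the factor multiplying $\phi(x)$ is
$2\log t_u+O(\log(2+|x|))$.
\end{proof}

On averaging \eqref{eq:explicit}, Theorem \ref{thm:main} is reduced to two
estimates.

\begin{lem}\label{lem:averages}
Under the hypotheses of Theorem \ref{thm:main},
\begin{align*}
&(1)\quad \Avg\big(|\log(t_u/T)|\big)\ \ll\ 1,\\
&(2)\quad \sum_n\frac{\Lambda(n)}{\sqrt n}\,
\widehat\phi\left(\frac{\log n}{2\log T}\right)\Avg\big(b_n(u)\big)
\ =\ -\frac{\phi(0)}2\log T+O(1).
\end{align*}
\end{lem}

We prove them in \S\ref{sec:proof} from Kuznetsov's formula \cite{Ku} (see also
\cite[Chapter 16]{IK} or \cite[Theorems 7.14 and 8.1]{KL}), with one index equal
to $1$.

\begin{thm}[Kuznetsov trace formula]
Let $H$ be even, holomorphic and $O((1+|r|)^{-2-\varepsilon})$ in the strip
$|\Im r|\le1/2+\varepsilon$, for some $\varepsilon>0$. Then for $n\ge1$,
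\begin{equation}\label{eq:kuznetsov}
\sum_{u\in\mathcal M_1}\frac{H(t_u)}{\|u\|^2}\lambda_n(u)
\ =\ \delta_{n,1}\Delta-\frac1\pi\sum_{ab=n}E\left(\frac ab\right)
+\frac{2i}\pi\sum_{c\ge1}\frac{S(n,1;c)}c\,B\left(\frac{4\pi\sqrt n}c\right),
\end{equation}
where $S(n,1;c)$ is the Kloosterman sum,
$\Delta:=\pi^{-2}\intii rH(r)\tanh(\pi r)\,dr$, and
\begin{equation}
E(y)\ :=\ \intii\frac{y^{ir}H(r)}{|\zeta(1+2ir)|^2}\,dr,\qquad
B(X)\ :=\ \intii J_{2ir}(X)\frac{rH(r)}{\cosh(\pi r)}\,dr.
\end{equation}
\end{thm}

From now on $H=h_T$, which is allowed for $T\ge2$ by \eqref{eq:weight}. In the
next two sections $w$ is any weight of order $M\ge1$.

\section{Bounding the Bessel integrals}

This section is devoted to the following estimate.

\begin{prop}\label{prop:bessel}
For all $X>0$,
\begin{equation}
B(X)\ \ll\ T^{-2M}\left(X^{3/4}+X^{M+1/2}\right).
\end{equation}
\end{prop}

Throughout we write $\nu=\sigma+i\tau$.

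\subsection{Estimating the Bessel function in a sector}

\begin{lem}\label{lem:J}
If $X>0$, $\sigma>0$ and $|\tau|\le\sigma$, then
\begin{equation}
|J_\nu(X)|\ \le\ \frac1\sigma
\exp\left(\frac{\pi\sigma}2-\sigma\arsinh\frac\sigma{2X}\right).
\end{equation}
\end{lem}

\begin{proof}
Schl\"afli's integral \cite[\S6.2]{Wa} is
\[
J_\nu(X)\ =\ \frac1{2\pi i}\int_{\infty-\pi i}^{\infty+\pi i}e^{X\sinh t-\nu t}\,dt.
\]
At $t=x+iy$ the integrand has modulus $\exp(X\sinh x\cos y-\sigma x+\tau y)$.
Define $x_0>0$ by $X\sinh x_0=\sigma/2$, and take as the path the boundary of
the half-strip $x\ge x_0$, $|y|\le\pi/2$. This is permitted because for
$\pi/2\le|y|\le\pi$ we have $\cos y\le0$, so that the integrand tends to $0$
uniformly as $x\to+\infty$.

Put $\theta=\pi/2-|y|$. Then $X\sinh x\cos y\le\sigma\theta/2$ on the whole
path: both sides vanish on the horizontal parts, and $\cos y=\sin\theta\le\theta$
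on the vertical part. Also $\tau y\le\sigma(\pi/2-\theta)$. The modulus is
therefore at most $\exp(\pi\sigma/2-\sigma x-\sigma\theta/2)$. Integrating over
the three sides gives
\[
|J_\nu(X)|\ \le\ \frac{e^{\pi\sigma/2-\sigma x_0}}{2\pi}
\left(\frac1\sigma+\frac4\sigma+\frac1\sigma\right)
\ \le\ \frac{e^{\pi\sigma/2-\sigma x_0}}{\sigma}.\qedhere
\]
\end{proof}

\subsection{Moving the contour}

\begin{proof}[Proof of Proposition \ref{prop:bessel}]
Substituting $\nu=2ir$ gives
\begin{equation}\label{eq:Bnu}
B(X)\ =\ -\frac14\int_{-i\infty}^{i\infty}\frac{J_\nu(X)}{\cos(\pi\nu/2)}\,
w\left(\frac{\nu}{2iT}\right)\nu\,d\nu.
\end{equation}
In the region $0\le\sigma\le|\tau|+3/4$ we have $\nu/2iT\in\Omega$. The region
is closed and contains no odd integer, so in it
\begin{equation}\label{eq:cos}
|\cos(\pi\nu/2)|\ =\ \left(\cos^2(\pi\sigma/2)+\sinh^2(\pi\tau/2)\right)^{1/2}
\ \gg\ e^{\pi|\tau|/2}.
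\end{equation}
For $\sigma\ge0$, the power series of $J_\nu$ and Stirling's formula give
\[
|J_\nu(X)|\ \le\ \frac{e^{X^2/4}(X/2)^\sigma}{|\Gamma(\nu+1)|}
\ \ll_X\ \left(\frac{eX}{2\sigma+2}\right)^{\sigma}e^{\pi|\tau|/2}
\ \ll_X\ e^{\pi|\tau|/2}.
\]
Hence, for fixed $X$ and $T$, the integrand of \eqref{eq:Bnu} is holomorphic in
the region and decays exponentially there, by \eqref{eq:weight}. We may thus
move the contour to the two rays $\sigma=|\tau|+3/4$.

On these rays $|\nu|\le2\sigma$, so $w(\nu/2iT)\ll(\sigma/T)^{2M}$, and
\eqref{eq:cos} cancels the factor $e^{\pi\sigma/2}$ in Lemma \ref{lem:J}. Taking
absolute values, we obtain
\begin{equation}
B(X)\ \ll\ T^{-2M}\int_{3/4}^\infty\sigma^{2M}
\exp\left(-\sigma\arsinh\frac\sigma{2X}\right)d\sigma,
\end{equation}
uniformly in $X$ and $T$. If $X\le1$, then $\arsinh v\ge\log2v$ shows that the
exponential is at most $(X/\sigma)^\sigma\le X^{3/4}\sigma^{-\sigma}$, and the
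integral is $O(X^{3/4})$. If $X\ge1$, then $\arsinh v\ge\frac12\min(v,1)$ shows
that it is at most $e^{-\sigma^2/4X}+e^{-\sigma/2}$, and the integral is
$O(X^{M+1/2})$.
\end{proof}

\section{Bounding the Eisenstein integrals}

The trivial bound for $E(n)$ is about $T$, which would confine the support to
$(-1,1)$. The following is enough for any $\eta<2$.

\begin{prop}\label{prop:eisenstein}
For all $n\ge1$,
\begin{equation}
E(1/n)\ =\ E(n)\ \ll\ \frac T{\sqrt n}+\log^3T.
\end{equation}
\end{prop}

\begin{proof}
The equality follows from $r\mapsto-r$. The prime number theorem gives
$\sum_{a\le x}\mu(a)\ll x\exp(-c_0\sqrt{\log x})$ for some $c_0>0$
\cite[\S6.2]{MV}. Put $A:=\exp(\log^3T)$. By partial summation,
\[
\frac1{\zeta(s)}-\sum_{a\le A}\frac{\mu(a)}{a^s}
\ \ll\ |s|\exp\left(-\frac{c_0}2\sqrt{\log A}\right)\ \ll\ \frac{|s|}{T^4}
\]
uniformly for $\Re s>1$, and so by continuity for $\Re s=1$. As the finite sum
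is $O(\log^3T)$, this yields
\begin{equation}\label{eq:zeta}
\frac1{|\zeta(1+2ir)|^2}\ =\ \sum_{a,b\le A}\frac{\mu(a)\mu(b)}{ab}
\left(\frac ab\right)^{2ir}+O\left(\frac{1+r^2}{T^3}\right).
\end{equation}
For $y>0$, shifting to the lines $\Im r=\pm T/2$ and using \eqref{eq:weight}
gives $\intii h_T(r)y^{2ir}dr\ll T\min(y,1/y)^T$. Integrating \eqref{eq:zeta}
against $n^{ir}h_T(r)$, we find
\[
E(n)\ \ll\ 1+T\sum_{a\le A}\frac1a\sum_{b\ge1}\frac1b
\min\left(\frac{a\sqrt n}b,\frac b{a\sqrt n}\right)^T.
\]
As a function of real $b>0$, the inner summand increases to its maximum
$1/(a\sqrt n)$ and then decreases, and its integral is $2/T$. The inner sum is
therefore at most $1/(a\sqrt n)+2/T$. Summing over $a$ gives
$E(n)\ll T/\sqrt n+\log A$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to prove Lemma \ref{lem:averages}. Let $w$ be a weight of order
$M\ge1$. By Weil's bound $|S(n,1;c)|\le d(c)\sqrt c$ and Proposition
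\ref{prop:bessel}, the last term of \eqref{eq:kuznetsov} is
\begin{equation}\label{eq:kloosterman}
\ll\ T^{-2M}n^{M/2+1/4}\sum_{c\ge1}\frac{d(c)}{c^{5/4}}\ \ll\ T^{-2M}n^{M/2+1/4}.
\end{equation}
By dominated convergence $\Delta/T^2\to\pi^{-2}\intii|x|w(x)\,dx>0$. So the case
$n=1$ of \eqref{eq:kuznetsov}, with Proposition \ref{prop:eisenstein}, gives the
total mass
\begin{equation}\label{eq:mass}
W\ =\ \Delta+O(T)\ \asymp\ T^2.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:averages}, part (1)]
Since $M\ge2$, the function $(z^2+z^{-2})w(z)$ is a weight of order $M-1$.
Applying \eqref{eq:mass} to it and to $w$ shows that
$\Avg\left((t_u/T)^2+(t_u/T)^{-2}\right)\ll1$. Now use $|\log x|\le x^2+x^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:averages}, part (2)]
Let $n=p^k$, and apply \eqref{eq:kuznetsov} to each term of \eqref{eq:hecke}.
The Eisenstein terms cancel except for $E(n)$ and $E(1/n)$, and a diagonal term
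occurs only when $k=2$. By Proposition \ref{prop:eisenstein} and
\eqref{eq:kloosterman},
\begin{equation}
W\Avg\big(b_n(u)\big)\ =\ -\delta_{k,2}\Delta
+O\left(\frac T{\sqrt n}+\log^3T+\frac{n^{M/2+1/4}}{T^{2M}}\right).
\end{equation}
Multiply by $\Lambda(n)n^{-1/2}\widehat\phi\left(\frac{\log n}{2\log T}\right)$,
which vanishes for $n>T^{2\eta}$, and sum over $n$. By Chebyshev's bound
$\sum_{n\le x}\Lambda(n)\ll x$, the error terms contribute
\[
\ll\ T\log T+T^\eta\log^3T+T^{(M+3/2)\eta-2M}\ \ll\ T^2,
\]
because $\eta<2$ and $(M+3/2)\eta=2M+2$. By Mertens' estimate
$\sum_{p\le x}(\log p)/p=\log x+O(1)$ and partial summation, the diagonal terms
contribute
\[
-\Delta\sum_p\frac{\log p}p\,\widehat\phi\left(\frac{\log p}{\log T}\right)
\ =\ -\Delta\left(\log T\int_0^\infty\widehat\phi(\xi)\,d\xi+O(1)\right).
\]
The last integral is $\phi(0)/2$. Dividing by $W$ and using \eqref{eq:mass}
proves part (2), and with it Theorem \ref{thm:main}.
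\end{proof}

\begin{thebibliography}{AAILMZ}

\bibitem[AAILMZ]{AAILMZ}
L. Alpoge, N. Amersi, G. Iyer, O. Lazarev, S. J. Miller and L. Zhang,
\emph{Maass waveforms and low-lying zeros}, in Analytic Number Theory, Springer,
Cham, 2015, 19--55.

\bibitem[AM]{AM}
L. Alpoge and S. J. Miller, \emph{Low-lying zeros of Maass form $L$-functions},
Int. Math. Res. Not. (2015), no. 10, 2678--2701; arXiv:1301.5702.

\bibitem[C1]{C1}
M. \v{C}ech, L. Devin, D. Fiorilli, K. Matom\"aki and A. S\"odergren,
\emph{Low-lying zeros in families of Maass form $L$-functions: an extended
density theorem}, arXiv:2505.18712.

\bibitem[C2]{C2}
M. \v{C}ech, L. Devin, D. Fiorilli, S. H. Man and A. S\"odergren,
\emph{A Kuznetsov-type formula and applications to low-lying zeros of Maa\ss{}
form $L$-functions}, arXiv:2612.41168.

\bibitem[Iw]{Iw}
H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Grad. Stud.
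Math. \textbf{53}, AMS, 2002.

\bibitem[IK]{IK}
H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, AMS Colloq. Publ.
\textbf{53}, 2004.

\bibitem[ILS]{ILS}
H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of
$L$-functions}, Publ. Math. IH\'ES \textbf{91} (2000), 55--131.

\bibitem[KaSa]{KaSa}
N. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer.
Math. Soc. \textbf{36} (1999), 1--26.

\bibitem[KL]{KL}
A. Knightly and C. Li, \emph{Kuznetsov's trace formula and the Hecke eigenvalues
of Maass forms}, Mem. Amer. Math. Soc. \textbf{224} (2013), no. 1055.

\bibitem[Ku]{Ku}
N. V. Kuznetsov, \emph{The Petersson conjecture for cusp forms of weight zero
and the Linnik conjecture. Sums of Kloosterman sums}, Mat. Sb. \textbf{111(153)}
(1980), 334--383.

\bibitem[Li]{Li}
X. Li, \emph{Bounds for $\mathrm{GL}(3)\times\mathrm{GL}(2)$ $L$-functions and
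$\mathrm{GL}(3)$ $L$-functions}, Ann. of Math. \textbf{173} (2011), 301--336.

\bibitem[LQ]{LQ}
S.-C. Liu and Z. Qi, \emph{Low-lying zeros of $L$-functions for Maass forms over
imaginary quadratic fields}, Mathematika \textbf{66} (2020); arXiv:1908.06348.

\bibitem[MV]{MV}
H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I.
Classical Theory}, Cambridge University Press, 2007.

\bibitem[Q]{Q}
Z. Qi, \emph{On the twisted spectral large sieve inequality for
$\mathrm{PGL}_2(\Z[i])\backslash\mathrm{PGL}_2(\C)$}, arXiv:2407.17711.

\bibitem[QQ]{QQ}
Z. Qi and R. Qiao, \emph{Luo's spectral large sieve inequality on short
intervals}, arXiv:2608.29558.

\bibitem[RS]{RS}
Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random
matrix theory}, Duke Math. J. \textbf{81} (1996), 269--322.

\bibitem[Wa]{Wa}
G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed.,
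Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
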